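\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ov}{ov}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Deven}{\mathtt{evens}}
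\newcommand{\Dodd}{\mathtt{odds}}
\newcommand{\Dall}{\mathtt{all}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}

\title{The Locality Threshold for Sampling\\ Uniform Symmetric Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane, Ostuni, and Wu proved that a $d$-local function with $n$ output bits can approximate essentially only six uniform symmetric distributions, provided $n$ is large enough in terms of $d$. We show that the exact requirement is $n\ge 2^{2^{\Theta(d)}}$. The classification holds for all $d\le\frac17\log\log n$, even for adaptive decision forests, and we find the optimal constant in its bound on the target distribution. It fails at locality $O(\log\log n)$, which suffices to sample a uniform string of Hamming weight divisible by $4$ with error $1/n$.

We also prove a replacement for the classification that is valid up to depth $\Omega(\log n)$: apart from the trivial cases, the set of weights must be close to periodic, with period a power of two. In particular, for fixed $q\ge3$, sampling weights divisible by $q$ has locality $\Theta(\log\log n)$ if $q$ is a power of two and $\Theta(\log n)$ otherwise.
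\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f\colon\bin^m\to\bin^n$ is \emph{$d$-local} if each output bit is determined by $d$ input bits. More generally, it is a \emph{depth-$d$ decision forest} if each output bit is computed with $d$ adaptive queries. Such functions can generate distributions that they cannot recognize. For instance, the XORs of cyclically consecutive input bits form a uniform string of even weight \cite{Bab87,BL87}. Starting with Viola \cite{Vio12}, many works have asked which distributions can be approximated by $f(\Ucal^m)$, the output of $f$ on a uniform input of arbitrary length $m$.

For a non-empty set $\Psi\subseteq\{0,\dots,n\}$, the \emph{uniform symmetric distribution} $\Dcal_\Psi$ is uniform over the strings whose Hamming weight lies in $\Psi$. Call it \emph{special} if $\Psi$ is $\{0\}$, $\{n\}$, $\{0,n\}$, the even weights, the odd weights, or all weights. These six distributions have $2$-local samplers. Kane, Ostuni, and Wu showed that constant locality gives nothing more, as had been conjectured by Filmus, Leigh, Riazanov, and Sokolov \cite{FLRS23}.

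\begin{theorem}[\cite{KOW25a}]\label{thm:kow}
Let $f$ be $d$-local, with $n$ large enough in terms of $d$. If $f(\Ucal^m)$ is $\eps$-close to some $\Dcal_\Psi$ in total variation distance, then it is $O(\eps)$-close to a special distribution.
\end{theorem}

How large must $n$ be? The proof of Theorem~\ref{thm:kow} uses a graph elimination lemma from \cite{KOW24} with tower-type parameters, so it reaches only localities of iterated-logarithm type. Improving this kind of trade-off is posed as an open problem in \cite{KOW24}. The later extension to arbitrary symmetric distributions \cite{KOW25b} relies on the same lemma.

Several special cases suggest that the right range is $d\le c\log n$. Logarithmic lower bounds hold for slices of non-dyadic density \cite{Vio23}, and for slices and certain periodic sets when $m$ is restricted \cite{Vio12}. Nearly logarithmic bounds hold for sparse slices \cite{FLRS23}. We show that the right range is in fact doubly logarithmic.

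\begin{theorem}[Consequence of Theorems~\ref{thm:six} and~\ref{thm:sampler}]\label{thm:intro}
For all $n$ larger than an absolute constant, the following hold.
\begin{enumerate}
\item Let $f$ be a decision forest of depth at most $\frac17\log\log n$. If $f(\Ucal^m)$ is $\eps$-close to some $\Dcal_\Psi$, then it is $3\eps$-close to a special distribution.
\item Some $O(\log\log n)$-local function samples the uniform distribution over strings of weight divisible by $4$ with error $1/n$. Its output is $(\frac12-o(1))$-far from every special distribution.
\end{enumerate}
Hence the threshold for $n$ in Theorem~\ref{thm:kow} is $2^{2^{\Theta(d)}}$, with or without adaptivity.
\end{theorem}

The first item holds for every $\eps\ge0$, with no additive error. We prove it by showing that $\Dcal_\Psi$ itself is within $(1+\frac1{\sqrt2}+o(1))\eps$ of a special distribution, and this constant is optimal.

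Beyond the threshold there is still a structure theorem.

\begin{theorem}[Consequence of Theorem~\ref{thm:periodic}]\label{thm:intro2}
There is a constant $c>0$ such that the following holds for large $n$. Suppose a decision forest of depth $d\le c\log n$ samples $\Dcal_\Psi$ with error $\eps$, and $\Psi\not\subseteq\{0,n\}$. Then $\Dcal_\Psi$ is $(4\eps+n^{-c})$-close to some $\Dcal_{\Psi'}$, where $\Psi'$ is a union of residue classes modulo $4^d$.
\end{theorem}

This covers all depths up to a constant factor, since every $\Psi$ has the stated form once $4^d>n$. Together the two theorems determine the complexity of sampling weights divisible by a fixed $q$. That problem was raised in \cite{FLRS23}, and \cite{KOW24} gave a lower bound of iterated-logarithm type.

\begin{corollary}\label{cor:mod}
Fix $q\ge3$ and let $1/n\le\eps\le1/4$. The least locality, and the least decision depth, needed to sample a uniform string of weight divisible by $q$ with error $\eps$ are both $\Theta(\log\log n)$ if $q$ is a power of two, and both $\Theta(\log n)$ otherwise.
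\end{corollary}

Two quantitative questions remain open. We do not determine the largest period that is achievable at depths between $\log\log n$ and $\log n$. We also know only that the best constant in place of $3$ in Theorem~\ref{thm:intro} lies asymptotically between $1+\frac1{\sqrt2}$ and $2+\frac1{\sqrt2}$.

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} sketches the arguments and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:class} derives the classification theorems from a local limit theorem, which is proved in Section~\ref{sec:llt}. Section~\ref{sec:sampler} constructs the sampler and proves Corollary~\ref{cor:mod}.

\section{Proof Overview}\label{sec:overview}

Write $y=f(x)$ and let $W=|y|$ be the output weight.

\subsection{The Classification}

We keep the outline of \cite{KOW25a}: separate a tail regime from a central regime, prove a local limit theorem for $W$, and treat very small errors with a Chebyshev polynomial. As in that paper, we first split the input into subcubes on which almost all outputs are $k$-wise independent. Our splitting fixes only the few inputs that influence a large part of a statistical test, which keeps the codimension a small power of $n$.

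The main change is that we do not use graph elimination. Call an input \emph{light} if at most $2^{O(d)}$ outputs read it. The other inputs carry so little entropy that conditioning on all of them leaves the marginal of a typical output $y_i$ exactly unchanged. We use this conditioning only for single bits. The joint law of a neighborhood is needed only without it.

Let $W_i$ be the weight of the outputs that share a light input with $y_i$. If $W\bmod g$ does not depend on the light inputs of $y_i$, then $y_i$ is independent of $W_i\bmod g$. For unbiased outputs there are two obstructions to this.
\begin{itemize}
\item If the neighborhood is uniformly distributed, then $g\le2$. This is the obstruction used in \cite{KOW24,KOW25a}. It needs $k=2^{O(d)}$, which we can afford when $n\ge2^{2^{O(d)}}$.
\item If the neighborhood is merely pairwise independent, then $\mathrm{Cov}(y_i,W_i)=1/4$. This covariance is also an integer multiple of $g/4^d$, so $g$ is a power of two. This needs only $n\ge2^{O(d)}$.
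\end{itemize}
Either obstruction makes the characteristic function of $W$ negligible outside a few short arcs. On the arcs we compute it from a differential equation, following Tikhomirov's method \cite{Tik80}. For very small weights we use instead a noise argument in the manner of Lovett and Viola \cite{LV11}.

\subsection{The Sampler}

By telescoping, it is enough to sample $\mathrm{poly}(k)$ bits of prescribed weight modulo $4$ with error $2^{-\Omega(k)}$ and locality $O(\log k)$, where $k\approx\log n$. No local event is rare enough to be ignored at this precision, so errors have to cancel.

We begin with a \emph{seed}: an $O(1)$-local string that has the prescribed residue and is $k^2$-wise uniform. Without the locality requirement, such distributions were studied in \cite{BHLV19}. Ours combines sparse linear generators, as in Siegel's hashing \cite{Sie04}, with a pigeonhole argument that works modulo powers of two.

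The seed has little entropy. We therefore cut it into blocks of length $O(\log k)$ and rerandomize them, passing residues along the edges of an expander. This erases all information except the contents of a few exceptional blocks. Because these blocks are rare, inclusion--exclusion as in \cite{EGLNV98} shows that the surviving information looks the same for the seed as for a uniform string. Local samplers with exponentially small error appear in a different setting in \cite{HLSVZ26}, which samples product distributions from few random bits.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$. We write $\langle\xi\rangle$ for the distance from $\xi$ to the nearest integer, so that $|\cos\pi\xi|\le e^{-2\langle\xi\rangle^2}$. Implicit constants are absolute unless subscripted. Throughout, $n$ is sufficiently large and $d\ge1$.

\paragraph*{Probability.}
Let $\Ucal_\gamma^n$ be the product distribution with bias $\gamma$, and let $\Ucal^n=\Ucal^n_{1/2}$. Let $\Rcal^n_{q,r}$ be uniform over the $n$-bit strings of weight $r$ modulo $q$. We put $\Deven=\Rcal^n_{2,0}$, $\Dodd=\Rcal^n_{2,1}$, and $\Dall=\Ucal^n$. The law of the weight under $\Pcal$ is $|\Pcal|$. Two symmetric distributions have the same distance as their weight laws.

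The \emph{overlap} of two measures is $\ov(\Pcal,\Qcal)=\sum_y\min\{\Pcal(y),\Qcal(y)\}$. It is subadditive in each argument, and for distributions it equals $1-\tv{\Pcal-\Qcal}$. Fourier inversion on $\Zbb_q$ gives
\begin{equation}\label{eq:equi}
\bigl|\Pr[\,|\Ucal^t|\equiv r \bmod q\,]-1/q\bigr|\le e^{-2t/q^2}.
\end{equation}

\paragraph*{Forests and Polynomials.}
An output \emph{reads} the inputs that appear in its tree. There are fewer than $2^d$ of them. Each output is an integer-valued multilinear polynomial of degree at most $d$.

\begin{fact}\label{fct:poly}
Let $h\colon\bin^m\to\Zbb$ have degree at most $e$. Its Fourier coefficients, including its mean, lie in $2^{-e}\Zbb$. For every integer $g\ge2$, the probability that $h(x)\not\equiv0\pmod g$ is either $0$ or at least $2^{-e}$.
\end{fact}
\begin{proof}
By M\"obius inversion the monomial coefficients are integers, which gives the first part. For the second, take a maximal monomial whose coefficient is nonzero modulo $g$. It survives every fixing of the other variables, and so $h\not\equiv0$ at one of the at most $2^e$ remaining points.
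\end{proof}

\paragraph*{Concentration and Noise.}
Hoeffding's inequality says that an average of $M$ independent variables, each confined to an interval of length $1$, exceeds its mean by $t$ with probability at most $e^{-2Mt^2}$. We use three more standard facts. The first follows by counting the pairs of terms that share a bit.

\begin{fact}\label{fct:var}
Consider a sum of $M$ terms in $[-1,1]$. If each term uses at most $u$ independent bits and each bit is used by at most $v$ terms, then the variance of the sum is at most $Muv$.
\end{fact}

\begin{fact}[\cite{Erd45}]\label{fct:lo}
If $M$ of the reals $v_j$ are nonzero and the $x_j$ are independent uniform bits, then $\sum_jv_jx_j$ takes each value with probability $O(M^{-1/2})$.
\end{fact}

\begin{fact}\label{fct:noise}
Let $x$ be uniform, and obtain $x'$ by resampling each bit with probability $\eta$. For $h\colon\bin^m\to[0,1]$ we have
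$(\E h)^2\le\E[h(x)h(x')]\le(\E h)^{1+\eta/2}$.
\end{fact}

In Fact~\ref{fct:noise}, the lower bound follows from the Fourier expansion. The upper bound follows from the hypercontractive inequality $\E[h(x)h(x')]\le\|h\|_{2-\eta}^2$ \cite{Bon70}.

\section{Classification of Sampleable Distributions}\label{sec:class}

In this section $f$ is a depth-$d$ forest, $c>0$ is a sufficiently small absolute constant, and
\[
\Pcal=f(\Ucal^m),\qquad \eps=\tv{\Pcal-\Dcal_\Psi},\qquad \kappa=1+1/\sqrt2,\qquad\delta=n^{-1/2000}.
\]

\begin{theorem}\label{thm:six}
If $d\le\frac17\log\log n$, then some special distribution $\Dcal$ satisfies
\[
\tv{\Dcal_\Psi-\Dcal}\le\bigl(\kappa+O(\sqrt\delta)\bigr)\eps,\qquad\text{and hence}\qquad\tv{\Pcal-\Dcal}\le3\eps .
\]
\end{theorem}

\begin{theorem}\label{thm:periodic}
If $d\le c\log n$ and $\Psi\not\subseteq\{0,n\}$, then $\tv{\Dcal_\Psi-\Dcal_{\Psi'}}\le4(\eps+\delta)$ for some non-empty union $\Psi'$ of residue classes modulo $4^d$.
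\end{theorem}

\begin{remark}\label{rmk:tight}
The constant $\kappa$ is optimal, already for constant locality. Let $\theta=\sqrt2-1$. Let $\Psi$ contain all even weights, together with odd weights that cover a $\theta+o(1)$ fraction of the odd strings. Let $\Pcal$ be $\Deven$ with probability $1/\sqrt2$, and otherwise $\Dodd$ conditioned on a constant-length prefix lying in a set of density about $\theta$. To any fixed accuracy $\Pcal$ is $O(1)$-local: choose the parity and the prefix from $O(1)$ bits, and complete the string by telescoping.

Up to this accuracy, both distributions give mass $2^{1-n}/\sqrt2$ to every even string and to a $\theta$ fraction of the odd strings. They share a $\theta^2$ fraction of the odd strings, so $\eps\approx\theta(1-\theta)/\sqrt2$. Both are at distance about $\theta/\sqrt2$ from the nearest special distribution. The ratio is $1/(1-\theta)=\kappa$. This also raises the lower bound of $3/2$ given in \cite{KOW25a} for the constant in Theorem~\ref{thm:kow}.
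\end{remark}

Let $s\le n/2$ be the largest integer such that $s\in\Psi$ or $n-s\in\Psi$. Then
\begin{equation}\label{eq:maxmass}
\Dcal_\Psi(y)\le\tbinom ns^{-1}\quad\text{for all }y.
\end{equation}
If $s=0$, then $\Psi\subseteq\{0,n\}$ and there is nothing to prove. We say that $\Psi$ is in the \emph{tail regime} if $1\le s<n/2-n^{0.55}$, and in the \emph{central regime} if $s\ge n/2-n^{0.55}$.

\subsection{Tail Regime}

The next result makes both theorems trivial in the tail regime, because $2\kappa/3>1$.

\begin{theorem}\label{thm:tail}
If $d\le c\log n$ and $\Psi$ is in the tail regime, then $\eps\ge2/3$.
\end{theorem}

We need an anticoncentration bound, whose proof is in Section~\ref{sec:llt}.

\begin{proposition}\label{prop:anti}
Let $d\le c\log n$ and $\gamma\in[0,1/2]$. There is a set $Z$ with $\Ucal_\gamma^n(Z)\le\exp(-n^{0.15})$ such that, for every set $\Omega$ of at most $n^{0.47}$ integers larger than $n^{1/4}$,
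\[
\Pr_{y\sim\Pcal}[\,|y|\in\Omega\text{ and }y\notin Z\,]=o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For $1\le w\le s$ we have
\begin{equation}\label{eq:ratio}
\tbinom n{w-1}\big/\tbinom nw\le s/(n-s).
\end{equation}

\emph{The case $s<n^{1/3}$.} Let $Y$ be the set of strings of weight $s$ or $n-s$. By \eqref{eq:ratio}, $\Dcal_\Psi(Y)=1-o(1)$. For $y\in Y$ let $h_y$ be the multiple of the indicator of $f^{-1}(y)$ with mean $\min\{\Pcal(y),\Dcal_\Psi(y)\}$. This mean is at most $n^{-2s/3}$ by \eqref{eq:maxmass}. The function $h=\sum_yh_y$ takes values in $[0,1]$ and has mean at least $1-\eps-o(1)$. Fact~\ref{fct:noise} with $\eta=1/(60sd)$ gives
\[
(\E h)^2\le\sum_{y\in Y}(\E h_y)^{1+\eta/2}+\Pr[f(x),f(x')\text{ are distinct elements of }Y].
\]
The sum is at most $n^{-s\eta/3}=n^{-1/(180d)}\le1/20$. A string of $Y$ is distinguished from all others in $Y$ by $2s+1$ positions, namely its $s$ minority bits and any $s+1$ majority bits. Given $x$, the trees at these positions query at most $3sd$ inputs. So the last probability is at most $3sd\eta=1/20$. Therefore $\eps\ge1-10^{-1/2}-o(1)>2/3$.

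\emph{The case $s\ge n^{1/3}$.} Let $\Qcal$ be the restriction of the measure $\Dcal_\Psi$ to weights at most $s$, and let $\gamma=s/n$. Since $s$ is a mode of $|\Ucal^n_\gamma|$, every $y$ with $|y|\le s$ has
\[
\Ucal^n_\gamma(y)\ge\gamma^s(1-\gamma)^{n-s}\ge\tfrac1{n+1}\tbinom ns^{-1}\ge\tfrac1{n+1}\Qcal(y).
\]
Thus the set $Z$ from Proposition~\ref{prop:anti} has $\Qcal(Z)=o(1)$. Let $\Omega$ be the set of integers $w$ with $\max\{n^{1/4},s-n^{0.46}\}<w\le s$. The ratio in \eqref{eq:ratio} is at most $1-n^{-0.45}$, and $\binom ns\ge2^s$. Hence the $\Qcal$-mass of the weights outside $\Omega$ is at most
\[
n\exp(-n^{0.01})+(n+1)^{n^{1/4}}2^{-s}=o(1).
\]
Proposition~\ref{prop:anti} now gives $\ov(\Pcal,\Qcal)=o(1)$. Complementing all outputs gives the same bound for the weights at least $n-s$. So $\eps=1-o(1)$.
\end{proof}

\subsection{Central Regime}

Here we use the following local limit theorem, also proved in Section~\ref{sec:llt}.

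\begin{theorem}\label{thm:llt}
Suppose that either $d\le c\log n$ and $q=4^d$, or $d\le\frac17\log\log n$ and $q=2$. If $\Psi$ is in the central regime, then some mixture $\Mcal$ of the distributions $\Rcal^n_{q,r}$, $r\in\Zbb_q$, satisfies
\begin{enumerate}
\item[(a)] $\tv{\Dcal_\Psi-\Mcal}\le\eps+\delta$;
\item[(b)] $|\Pcal|(w)\ge(1-\eps-\delta)\,|\Mcal|(w)-\delta/\sqrt n$ for every $w$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Theorem~\ref{thm:tail} we may assume that $\Psi$ is central. Take $\Mcal$ from Theorem~\ref{thm:llt} with $q=4^d$. Let $X$ be the support of $\Dcal_\Psi$, and let $X'=\{y:\Mcal(y)>1/(2|X|)\}$. Membership in $X'$ depends only on the weight modulo $q$. Each string of $X\triangle X'$ contributes at least $1/(4|X|)$ to $\tv{\Dcal_\Psi-\Mcal}$, so $|X\triangle X'|\le4(\eps+\delta)|X|$. The uniform distributions on $X$ and $X'$ are at distance at most $|X\triangle X'|/|X|$. If $X'$ is empty, then $4(\eps+\delta)\ge1$ and any $\Psi'$ will do.
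\end{proof}

For $q=2$ the rounding step can be done sharply.

\begin{lemma}\label{lem:round}
For every $\Psi$ and every mixture $\Mcal$ of $\Deven$ and $\Dodd$, some $\Dcal\in\{\Deven,\Dodd,\Dall\}$ satisfies $\tv{\Dcal_\Psi-\Dcal}\le\kappa\tv{\Dcal_\Psi-\Mcal}$.
\end{lemma}
\begin{proof}
Let $\Psi$ cover fractions $\alpha$ and $\alpha'$ of the even and odd strings. By symmetry assume $\alpha\ge\alpha'$, and put $\sigma=\alpha+\alpha'$. If $\Mcal$ gives weight $\eta$ to $\Deven$, then
\[
\ov(\Dcal_\Psi,\Mcal)=\alpha\min\{\eta,1/\sigma\}+\alpha'\min\{1-\eta,1/\sigma\}.
\]
If $\sigma\le1$, this is largest at $\eta=1$, and we take $\Dcal=\Deven$. If $\sigma>1$, it is largest at $\eta=1/\sigma$. The distances from $\Dcal_\Psi$ to $\Deven$ and to $\Dall$ are then $u=\alpha'/\sigma$ and $v=1-\sigma/2$, and
\[
\tv{\Dcal_\Psi-\Mcal}\ge1-\alpha/\sigma-\alpha'(1-1/\sigma)=2uv.
\]
Since $2(1-u)(1-v)=\alpha\le1$, we have $\max\{u,v\}\ge1-1/\sqrt2$. Hence $2uv\ge\min\{u,v\}/\kappa$.
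\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Again assume that $\Psi$ is central, and take $\Mcal$ from Theorem~\ref{thm:llt} with $q=2$. Let $\Dcal\in\{\Deven,\Dodd,\Dall\}$ minimize $\beta=\tv{\Dcal_\Psi-\Dcal}$. Lemma~\ref{lem:round} gives $\beta\le\kappa(\eps+\delta)$. If $\beta\ge\sqrt\delta$, then $\beta\le\kappa\eps/(1-\kappa\sqrt\delta)$ and we are done. We may therefore assume $\eps<\beta<\sqrt\delta$. It suffices to show that $\eps\ge2\beta/3$. Note that $\tv{\Pcal-\Dcal}\le2\beta$.

\emph{Central weights.} Write $z=(w-n/2)/\sqrt n$. Both $\Mcal$ and $\Dcal$ are mixtures of $\Deven$ and $\Dodd$, and their distance is $o(1)$. So $\Mcal\ge(1-o(1))\Dcal$ pointwise. For $|z|\le4$, the mass $|\Dcal|(w)$ is either $0$ or $\Omega(1/\sqrt n)$. Theorem~\ref{thm:llt}(b) therefore gives
\begin{equation}\label{eq:bulk}
|\Pcal|(w)\ge(1-o(1))\,|\Dcal|(w)\quad\text{whenever }|z|\le4.
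\end{equation}

\emph{Supports.} We reduce to the case that $\Dcal_\Psi$ is supported inside the support of $\Dcal$. Say $\Dcal=\Deven$; the case of $\Dodd$ is the same. As $2\beta<2^{-d}$, Fact~\ref{fct:poly} shows that $\Pcal$ produces only even strings. If $\Dcal_\Psi$ had support size at least $2^{n-1}$, then $\beta$ would be its mass on odd strings, which is at most $\eps$. So its support is smaller, and $\beta$ is the fraction of even strings that it misses. Removing the odd weights from $\Psi$ preserves $\beta$ and does not increase $\eps$. From now on, $\Dcal_\Psi$ is $\Dcal$ conditioned on an event of probability $1-\beta$, and in particular $\beta\ge2^{-n}$.

\emph{Moments.} Let $r$ be the largest odd integer not exceeding $\log(1/\beta)/(4d)$. Since $\log(1/\beta)=\Omega(\log n)$, the integer $r$ is large and $e^{-r^2}\le\beta^2$. Also $2r<n$. A monomial of degree at most $2r$ in $y$ has mean in $2^{-2rd}\Zbb$ under both $\Pcal$ and $\Dcal$. The two means differ by at most $2\beta<2^{-2rd}$, so they are equal.

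\emph{The test.} We use the polynomial $p(z)=(T_r(z/r)/z)^2$ from \cite{KOW25a}, where $T_r$ is the Chebyshev polynomial. Its degree is less than $2r$, so $\E_\Pcal p=\E_\Dcal p$. For $z=r\sin\theta$ with $|\theta|\le\pi/2$ we have $p(z)=\sin^2(r\theta)/z^2$. Using $|\sin r\theta|\le r|\sin\theta|$, $\sin^2t\ge t^2-t^4/3$ and $|z|\le|r\theta|\le\pi|z|/2$, we get
\[
1-z^2\le p(z)\le\min\{1,z^{-2}\}\quad\text{for }|z|\le r.
\]
For $|z|>r$ we have $0\le p(z)\le(2|z|/r)^{2r}\le e^{4|z|}$. In particular $\E_\Dcal p\ge1-\E_\Dcal z^2=3/4$. Comparison with Gaussian moments gives $\E_\Dcal e^{3z^2/2}\le2\E_{\Ucal^n}e^{3z^2/2}\le4$, whence
\[
\E\nolimits_\Dcal[p\cdot\mathbf 1_{|z|>r}]\le4e^{4r-3r^2/2}\le\beta^2.
\]
Let $h=p\cdot\mathbf 1[w\in\Psi,\ |z|\le r]$, which takes values in $[0,1]$. Let $b=\E_\Dcal[p\cdot\mathbf 1[w\notin\Psi,\ |z|\le4]]$, so that $b\le\beta$. Then $\E_\Dcal h\ge\E_\Dcal p-b-\beta/16-\beta^2$, and
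\[
\E\nolimits_{\Dcal_\Psi}h\ge(1+\beta)\E\nolimits_\Dcal h\ge\E\nolimits_\Dcal p-b+\bigl(\tfrac34-\tfrac1{16}-o(1)\bigr)\beta .
\]
On the other hand, $p\ge0$ and \eqref{eq:bulk} give $\E_\Pcal h\le\E_\Pcal p-(1-o(1))b$. Subtracting, we find $\eps\ge(11/16-o(1))\beta\ge2\beta/3$.
\end{proof}

\section{Local Limit Theorem}\label{sec:llt}

We now prove Proposition~\ref{prop:anti} and Theorem~\ref{thm:llt}. Set
\[
L=n^{1/1000},\qquad A=L^{50},\qquad D=2^d,\qquad\Delta_0=8D^5,\qquad\Delta_1=L^9 .
\]
Finitely many quantities of the form $2^{O(d)}$ occur below. We choose $c$ so that all of them are at most $L$. Put $k=D\Delta_0$ in the case $q=2$ of Theorem~\ref{thm:llt}, and $k=2$ otherwise. In both cases
\begin{equation}\label{eq:k}
(k+1)2^{kd}<L,
\end{equation}
since $d\le\frac17\log\log n$ implies $8\cdot64^dd=o(\log n)$.

The \emph{degree} of an input is the number of outputs that read it. Fix a subcube of $\bin^m$, and take probabilities over a uniform $x$ in it, with $y=f(x)$ and $W=|y|$. We use the following terms.
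\begin{itemize}
\item An input is \emph{$\Delta$-light} if it is free in the subcube and has degree at most $\Delta$.
\item An output $i$ is \emph{$\Delta$-stable} if the expectation of $y_i$, conditioned on all inputs that are not $\Delta$-light, is constant.
\item The neighborhood $N_\Delta(i)$ consists of $i$ and the outputs sharing a $\Delta$-light input with it. This relation is symmetric, and $|N_\Delta(i)|\le D\Delta$.
\end{itemize}
If $i$ is $\Delta$-stable and $F(x)$ does not depend on the $\Delta$-light inputs read by $i$, then averaging over those inputs gives
\begin{equation}\label{eq:stable}
\E[(y_i-\E y_i)\,F]=0 .
\end{equation}

\subsection{The Decomposition}

Given $\gamma\in[0,1]$, call a subcube \emph{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] Every free input has degree at most $n/A$.
\item[(R2)] There are $\gamma'\in2^{-d}\Zbb$ with $|\gamma'-\gamma|\le1/L$ and a set $J$ of at most $n^{1/4}$ outputs such that the outputs outside $J$ are $k$-wise independent with mean $\gamma'$.
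\item[(R3)] For $\Delta\in\{\Delta_0,\Delta_1\}$, at most $\Delta_0n/(2\Delta)$ outputs fail to be $\Delta$-stable.
\end{enumerate}

\begin{proposition}\label{prop:decomp}
For every $\gamma\in[0,1]$ there are a family of disjoint regular subcubes and a set $Z\subseteq\bin^n$ such that $\Ucal^n_\gamma(Z)\le\exp(-n^{0.15})$ and
\[
\Pr_{x\sim\Ucal^m}[x\text{ lies in no subcube of the family and }f(x)\notin Z]\le2/L .
\]
\end{proposition}
\begin{proof}
We refine a partition in three stages. To \emph{discard} a subcube, we must show that $f(x)\in Z$ with probability at least $1-1/L$ on it.

\emph{Stage 1.} Split on the at most $AD$ inputs of degree greater than $n/A$. This ensures (R1).

\emph{Stage 2.} Write $y^S=\prod_{i\in S}y_i$. In a given subcube, call $S$ \emph{biased} if $1\le|S|\le k$ and $|\E y^S-\gamma^{|S|}|>1/L$. Let $R=\lceil L^{200}\rceil$.

Suppose there are no $R$ disjoint biased sets. Let $J$ be the union of a maximal disjoint family of them, so $|J|\le kR\le n^{1/4}$. The outputs outside $J$ have means in $2^{-d}\Zbb$ within $1/L$ of $\gamma$, and thus a common mean $\gamma'$. If $S$ avoids $J$ and $|S|\le k$, then $\E y^S$ and $(\gamma')^{|S|}$ lie in $2^{-kd}\Zbb$ and differ by at most $(k+1)/L$. They are equal by \eqref{eq:k}. So (R2) holds, and the subcube moves on to Stage~3.

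Otherwise take disjoint biased sets $S_1,\dots,S_R$, and choose signs so that
\[
T(y)=\frac1R\sum_{a=1}^R\pm\bigl(y^{S_a}-\gamma^{|S_a|}\bigr)\in[-1,1]
\]
has mean greater than $1/L$. Add the set $\{T\ge1/(4L)\}$ to $Z$. By Hoeffding's inequality its $\Ucal^n_\gamma$-measure is at most $\exp(-L^{198}/8)$. Now split on the free inputs that are read by more than $R/A$ of the terms. There are at most $AkD$ of these. In every child, $\Var T\le kD/A$ by Fact~\ref{fct:var}. At least a $1/(2L)$ fraction of the children have $\E T\ge1/(2L)$, and by Chebyshev's inequality these can be discarded. Repeat Stage~2 on the other children.

After $\lceil L^2\rceil$ rounds the subcubes still in Stage~2 have total mass at most $e^{-L/2}\le1/L$, and we abandon them.

\emph{Stage 3.} Suppose (R3) fails for some $\Delta$. Let $K$ be the set of outputs that are not $\Delta$-stable, so $|K|\ge4D^5n/\Delta$. Let $H$ be the set of free inputs of degree greater than $\Delta$, so $|H|\le Dn/\Delta$. For $\rho\in\bin^H$ define
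\[
m_i(\rho)=\E[y_i\mid x_H=\rho]-\E y_i,\qquad T_\rho(y)=\frac1{|K|}\sum_{i\in K}(y_i-\gamma)\,m_i(\rho).
\]
Add $\bigcup_\rho\{T_\rho\ge1/(2D^2)\}$ to $Z$. By Hoeffding's inequality its $\Ucal^n_\gamma$-measure is at most
\[
2^{Dn/\Delta}\exp\bigl(-|K|/(2D^4)\bigr)\le\exp(-n/L^9).
\]
For $i\in K$, the function $m_i$ is a nonzero part of the Fourier expansion of $y_i$. Fact~\ref{fct:poly} gives $\E[(y_i-\gamma)m_i(x_H)]=\E[m_i^2]\ge D^{-2}$. So $T_{x_H}(f(x))$ has mean at least $D^{-2}$. Its $i$th term uses only inputs read by $i$, so its variance is at most $Dn/(A|K|)\le L^{-41}$. By Chebyshev's inequality the subcube can be discarded.

The remaining subcubes are regular, and the required probability bound holds by construction. Every subcube encountered has codimension at most $AD+\lceil L^2\rceil AkD\le3L^{53}$. Hence at most $2^{L^{54}}$ sets were added to $Z$, and $\Ucal^n_\gamma(Z)\le2^{L^{54}}\exp(-L^{198}/8)\le\exp(-L^{150})$.
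\end{proof}

\subsection{The Continuity Bound}

In this subsection and the next we work in a fixed regular subcube. For a free input $j$ let $v_j=W|_{x_j=1}-W|_{x_j=0}$. Call $j$ \emph{$g$-active} if $v_j$ is not identically zero modulo $g$. The next lemma contains the two obstructions from Section~\ref{sec:overview}.

\begin{lemma}\label{lem:active}
Suppose $0<\gamma'<1$, and let $g\ge2$. Assume that either
\begin{enumerate}
\item[(i)] $g$ does not divide the integer $4^d\gamma'(1-\gamma')$, or
\item[(ii)] $g\ge3$ and $k=D\Delta_0$.
\end{enumerate}
Then at least $n/(4\Delta_0)$ of the $\Delta_0$-light inputs are $g$-active.
\end{lemma}
\begin{proof}
At least $n/2-|J|D\Delta_0\ge n/4$ outputs $i$ are $\Delta_0$-stable and have a neighborhood $N=N_{\Delta_0}(i)$ disjoint from $J$. It suffices to show that each of them reads a $g$-active $\Delta_0$-light input.

Suppose that $i$ does not. Let $I$ be the set of $\Delta_0$-light inputs it reads, and let $W_i=\sum_{l\in N}y_l$. No output outside $N$ reads an input in $I$. Hence $W_i\bmod g$ does not depend on $x_I$.

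In case (i), write $W_i=F+gh$, where $F=W_i|_{x_I=0}$ and $h$ is integer-valued of degree at most $d$. Pairwise independence, \eqref{eq:stable} and Fact~\ref{fct:poly} give
\[
\gamma'(1-\gamma')=\E[(y_i-\gamma')W_i]=g\E[(y_i-\gamma')h]\in g\cdot4^{-d}\Zbb,
\]
a contradiction. In case (ii), the bits in $N$ are fully independent. With $\omega=e^{2\pi\ii/g}$, equation \eqref{eq:stable} gives
\[
0=\E[(y_i-\gamma')\omega^{W_i}]=\gamma'(1-\gamma')(\omega-1)(1-\gamma'+\gamma'\omega)^{|N|-1}.
\]
This is impossible because $\omega$ is not real.
\end{proof}

A set $I$ of $\Delta$-light inputs is \emph{separated} if no output reads two of them. When such a set is built greedily, each choice rules out at most $D\Delta$ inputs, itself included. For separated $I$, each $v_j$ with $j\in I$ is determined by the inputs outside $I$ and satisfies $|v_j|\le\Delta$. Conditioned on those inputs, $W$ is a constant plus $\sum_{j\in I}v_jx_j$. Therefore
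\begin{equation}\label{eq:product}
\bigl|\E[e^{2\pi\ii\xi W}\mid x_{[m]\setminus I}]\bigr|\le\exp\Bigl(-2\sum_{j\in I}\langle v_j\xi\rangle^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:many}
Let $I$ be a separated set of at least $n/L^{30}$ inputs that are $\Delta_1$-light and $g$-active. With probability at least $1-L^{-10}$, at least $|I|/(2D)$ indices $j\in I$ have $v_j\not\equiv0\pmod g$.
\end{lemma}
\begin{proof}
The number of such indices has mean at least $|I|/D$ by Fact~\ref{fct:poly}. Each $v_j$ uses at most $D\Delta_1$ inputs. By (R1) and separation, each free input is used by at most $n/A$ of the $v_j$. By Fact~\ref{fct:var} and Chebyshev's inequality, the failure probability is at most $4D^3\Delta_1n/(A|I|)\le L^{-10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
Apply Proposition~\ref{prop:decomp} with $k=2$. It suffices to show that $\Pr[W\in\Omega]=o(1)$ uniformly over regular subcubes. If $\gamma'=0$, then $W\le|J|\le n^{1/4}$ and the probability is zero. Otherwise $0<\gamma'<1$, and Lemma~\ref{lem:active}(i) applies with $g=4^d$. Choose a separated set of at least $n/(4D\Delta_0^2)$ inputs that are $\Delta_0$-light and $g$-active. By Lemma~\ref{lem:many}, with probability $1-o(1)$ at least $n/L$ of the corresponding $v_j$ are nonzero. In that event Fact~\ref{fct:lo} bounds the conditional probability of $W\in\Omega$ by $O(n^{0.47}\sqrt{L/n})=o(1)$.
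\end{proof}

For the rest of the section $\gamma=1/2$, which forces $\gamma'=1/2$, and $q$ is as in Theorem~\ref{thm:llt}.

\begin{proposition}\label{prop:cont}
There is an event $G$ of probability at least $1-L^{-9}$ such that, for all real $\xi$,
\[
\bigl|\E[\mathbf 1_G\,e^{2\pi\ii\xi W}]\bigr|\le\exp\bigl(-n\langle q\xi\rangle^2/L\bigr).
\]
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of integers in $[2,\Delta_0]$ that do not divide $q$. It contains $3$, and Lemma~\ref{lem:active} applies to every $g\in\Gamma$. Let $M=\lfloor n/(4D\Delta_0^3)\rfloor$. Greedily choose disjoint sets $I_g$, each consisting of $M$ inputs that are $\Delta_0$-light and $g$-active, so that their union $I$ is separated. This is possible because fewer than $\Delta_0M\cdot D\Delta_0\le n/(4\Delta_0)$ inputs are ever ruled out.

Let $G$ be the event that the conclusion of Lemma~\ref{lem:many} holds for every $I_g$. It has probability at least $1-L^{-9}$ and depends only on the inputs outside $I$. Fix those inputs so that $G$ holds. For each $g\in\Gamma$ there is an integer $u_g\in[1,\Delta_0]$, not divisible by $g$, with $|v_j|=u_g$ for at least $M/(2D\Delta_0)$ indices $j\in I$. The greatest common divisor of the $u_g$ is at most $\Delta_0$ and cannot lie in $\Gamma$. So it divides $q$.

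It follows that $q$ is congruent modulo $u_3$ to a sum of terms $\pm u_g$. A shortest such sum has fewer than $u_3$ terms, since its partial sums are distinct modulo $u_3$. Adding copies of $\pm u_3$, we can write $q$ exactly as a sum of at most $B=q+2\Delta_0^2$ such terms. Hence $\langle u_g\xi\rangle\ge\langle q\xi\rangle/B$ for some $g$. The right side of \eqref{eq:product} is then at most $\exp(-M\langle q\xi\rangle^2/(D\Delta_0B^2))$, and $M/(D\Delta_0B^2)\ge n/L$.
\end{proof}

\subsection{The Gaussian Bound}

Put $Y_i=2y_i-1$ and $S=n^{-1/2}\sum_iY_i$. We show that $S$ is nearly Gaussian and nearly independent of $W\bmod q$.

\begin{proposition}\label{prop:clt}
If $\omega^q=1$ and $|u|\le4L$, then $\E[\omega^We^{\ii uS}]=\E[\omega^W]\,e^{-u^2/2}+O(L^{-3})$.
\end{proposition}
\begin{proof}
Let $\omega=e^{2\pi\ii b/q}$ have order $g$. In this proof, lightness, stability and neighborhoods refer to $\Delta_1$.

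\emph{Case 1: at least $n/L^{18}$ light inputs are $g$-active.} Choose a separated set $I$ of at least $n/L^{28}$ of them. Up to a constant phase, $\omega^We^{\ii uS}$ equals $e^{2\pi\ii\xi W}$ with $\xi=b/q+u/(\pi\sqrt n)$. If $v_j\not\equiv0\pmod g$, then $\langle v_j\xi\rangle\ge1/q-2\Delta_1L/\sqrt n\ge1/(2q)$. Lemma~\ref{lem:many} and \eqref{eq:product} now give $\E[\omega^We^{\ii uS}]=O(L^{-10})$. This holds for $u=0$ as well, so the claim follows.

\emph{Case 2: fewer light inputs are $g$-active.} This includes $g=1$. Let $K$ be the set of stable outputs outside $J$ that read no $g$-active light input. By (R3), $n-|K|=O(n/L^8)$. Let $S'=n^{-1/2}\sum_{i\in K}Y_i$. Pairwise independence outside $J$ gives $\E|S-S'|\le|J|/\sqrt n+O(L^{-4})=O(L^{-4})$. At a cost of $O(L^{-3})$ we may therefore study
\[
\varphi(u)=\E[\omega^We^{\ii uS'}].
\]
For $i\in K$ let $S_i=n^{-1/2}\sum_{l\in N(i)\cap K}Y_l$, so that $|S_i|\le L^{10}/\sqrt n$. Neither $\omega^W$ nor $S'-S_i$ depends on the light inputs read by $i$. By \eqref{eq:stable} and Taylor's theorem,
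\[
\varphi'(u)=\frac{\ii}{\sqrt n}\sum_{i\in K}\E\bigl[Y_i\,\omega^We^{\ii uS'}(1-e^{-\ii uS_i})\bigr]
=-u\E\bigl[T\omega^We^{\ii uS'}\bigr]+O(L^{22}/\sqrt n),
\]
where
\[
T=\frac1n\sum_{i\in K}\ \sum_{l\in N(i)\cap K}Y_iY_l .
\]
Pairwise independence gives $\E T=|K|/n=1-O(L^{-8})$. The double sum has at most $nL^{10}$ terms. Each uses at most $2D$ inputs, and each free input is used by at most $2L^{10}n/A$ terms. So $\Var T\le4DL^{20}/A\le L^{-29}$, and $\E|T-1|=O(L^{-8})$.

Thus $\varphi'(u)+u\varphi(u)=O(L^{-7})$ for $|u|\le4L$. Integrating,
\[
\varphi(u)-\varphi(0)e^{-u^2/2}=\int_0^ue^{(t^2-u^2)/2}\bigl(\varphi'(t)+t\varphi(t)\bigr)\,dt=O(L^{-6}).\qedhere
\]
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Apply Proposition~\ref{prop:decomp} with $\gamma=1/2$, and fix a regular subcube. We compare the two functions
\[
a(w)=\Pr[G\text{ and }W=w],\qquad a^*(w)=q\Pr[W\equiv w\bmod q]\cdot2^{-n}\tbinom nw .
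\]
Write $\hat a(\xi)=\sum_wa(w)e^{2\pi\ii\xi w}$, and likewise for $a^*$. Since $q\Pr[W\equiv w]=\sum_{\omega^q=1}\E[\omega^W]\omega^{-w}$,
\begin{equation}\label{eq:model}
\hat a^*(\xi)=\sum_{\omega^q=1}\E[\omega^W]\Bigl(\frac{1+\omega^{-1}e^{2\pi\ii\xi}}2\Bigr)^n .
\end{equation}
If $\xi$ is farther than $L/\sqrt n$ from $\frac1q\Zbb$, then both transforms are $O(qe^{-L})$, by Proposition~\ref{prop:cont} and \eqref{eq:model}.

Otherwise write $\xi=b/q+\eta$ with $|\eta|\le L/\sqrt n$, and put $\omega=e^{2\pi\ii b/q}$ and $u=\pi\eta\sqrt n$. Then $e^{2\pi\ii\xi W}=e^{\pi\ii\eta n}\omega^We^{\ii uS}$. Proposition~\ref{prop:clt} and $\Pr[G]\ge1-L^{-9}$ give
\[
\hat a(\xi)=e^{\pi\ii\eta n}\E[\omega^W]e^{-u^2/2}+O(L^{-3}).
\]
The same estimate holds for $\hat a^*(\xi)$. Indeed, the term of $\omega$ in \eqref{eq:model} is $e^{\pi\ii\eta n}\E[\omega^W]\cos^n(u/\sqrt n)$, and every other term has modulus at most $e^{-n/(2q^2)}$. These arcs have total length $2qL/\sqrt n\le L^2/\sqrt n$. By Fourier inversion, $a(w)=a^*(w)+O(1/(L\sqrt n))$ for all $w$.

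By \eqref{eq:equi}, $a^*$ agrees to within the same error with the weight law of $\sum_r\Pr[W\equiv r]\,\Rcal^n_{q,r}$. Let $\mu$ be the total mass of the regular subcubes, let $\Pcal'$ be the law of $f(x)$ conditioned on their union, and let $\Mcal$ be the corresponding average of these mixtures. (If $\mu=0$, take $\Pcal'=\Mcal=\Ucal^n$.) Then
\begin{equation}\label{eq:pointwise}
|\Pcal'|(w)\ge|\Mcal|(w)-O\bigl(1/(L\sqrt n)\bigr)\quad\text{for all }w.
\end{equation}
Since $\Mcal\le2q\,\Ucal^n$, all but $1/L$ of the mass of $|\Mcal|$ lies within $\sqrt n\log n$ of $n/2$. Summing \eqref{eq:pointwise} over this range gives $\tv{|\Pcal'|-|\Mcal|}=O(\log n/L)$.

In the central regime $\binom ns\ge2^{n-4n^{0.1}}/(n+1)$ by the usual entropy bound. So \eqref{eq:maxmass} gives $\Dcal_\Psi(Z)\le1/L$. By Proposition~\ref{prop:decomp},
\[
1-\eps=\ov(\Pcal,\Dcal_\Psi)\le\ov(\mu\Pcal',\Dcal_\Psi)+3/L .
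\]
Hence $\tv{\Pcal'-\Dcal_\Psi}\le\eps+3/L$ and $\mu\ge1-\eps-3/L$. The first bound gives (a) by the triangle inequality for weight laws. The second gives (b) by \eqref{eq:pointwise} and $\Pcal\ge\mu\Pcal'$. In both cases we use $\delta=L^{-1/2}$.
\end{proof}

\section{A Sampler of Doubly Logarithmic Locality}\label{sec:sampler}

The construction in this section does not use the notation of Section~\ref{sec:llt}.

\begin{theorem}\label{thm:sampler}
For every $q=2^a$ with $a\ge2$ there is a constant $C$ with the following property. For all integers $k\ge C$ and $n\ge k^C$ and every $r\in\Zbb_q$, some $(C\log k)$-local function samples $\Rcal^n_{q,r}$ with error at most $n2^{-k}$.
\end{theorem}

The choice $k=\lceil2\log n\rceil$ gives locality $O_q(\log\log n)$ and error $1/n$.

\subsection{The Seed}

A distribution is \emph{$K$-wise uniform} if any $K$ of its coordinates are uniformly distributed.

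\begin{lemma}\label{lem:seed}
For $K\ge2$ there is $t_0=K^{O_q(1)}$ such that the following holds for all $t\ge t_0$. For every $r\in\Zbb_q$, some $O_q(1)$-local function outputs a $K$-wise uniform string in $\bin^t$ whose weight is always $r$ modulo $q$.
\end{lemma}
\begin{proof}
Let $\ell=4(a+2)$ and $m=((K+1)\ell)^2$. Choose $m^{a+1}$ vectors in $\mathbb F_2^m$, each the sum of $\ell$ independent random unit vectors. If $j\le K+1$ given vectors sum to zero, then their $j\ell$ indices can be matched into equal pairs. This has probability at most $(j\ell/m)^{j\ell/2}\le m^{-j(a+2)}$. Since $\sum_{j\ge1}m^{-j}<1$, there is a choice in which any $K+1$ of the vectors are linearly independent.

View each vector as a set $T$, and let $\chi_T(x)=\prod_{j\in T}(1-2x_j)$. Modulo $2q=2^{a+1}$, this is a polynomial of degree at most $a$. There are at most $(2q)^{(m+1)^a}<2^{m^{a+1}}$ such polynomials, so two different subfamilies have the same sum modulo $2q$. Subtracting gives distinct sets $T_1,\dots,T_u$ and signs $\sigma_i$ with
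\[
\sum_{i=1}^u\sigma_i\chi_{T_i}(x)\equiv0\pmod{2q}\quad\text{for all }x.
\]
Here $u$ is even and $2\le u\le m^{a+1}$. We obtain two $2\ell$-local gadgets with entries $\pm1$:
\begin{itemize}
\item $(\sigma_i\chi_{T_i})_{i\le u}$, of length $u$ and sum $0$ modulo $2q$;
\item $(\sigma_i\sigma_u\chi_{T_i}\chi_{T_u})_{i<u}$, of length $u-1$ and sum $-1$ modulo $2q$.
\end{itemize}
Both are $K$-wise uniform. Indeed, a non-empty product of at most $K$ entries is, up to sign, a non-empty product of at most $K+1$ distinct $\chi_{T_i}$, and so has mean zero.

Let $t\ge t_0=(q+u)u$. Pick $v\in[q,q+u)$ with $v\equiv-t\pmod u$. Concatenate $v$ independent copies of the second gadget with enough independent copies of the first to reach length exactly $t$. Negating $j$ of the $v$ copies makes the total sum $2j-v$ modulo $2q$. The number of entries equal to $-1$ is then $(t+v)/2-j$ modulo $q$, and some $j<q$ makes this $r$.
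\end{proof}

\subsection{Rerandomizing the Seed}

\begin{proposition}\label{prop:block}
For $k$ large in terms of $q$, there is an integer $t_1$ with $k^2\le t_1\le k^{O_q(1)}$ such that the following holds. For all $t\in[t_1,2t_1]$ and $r\in\Zbb_q$, some $O_q(\log k)$-local function samples $\Rcal^t_{q,r}$ with error at most $4^{-k}$.
\end{proposition}

Apply Lemma~\ref{lem:seed} with $K=k^2$. Choose a graph with $N=k^{O_q(1)}$ vertices, where $N\ge\max\{t_0,k^2\}$, and with maximum degree $\Delta=O(1)$, in which every set $X$ of at most $N/2$ vertices has at least $|X|$ outgoing edges. Such expanders exist \cite{HLW06}. Orient the edges arbitrarily. Choose $s=O_q(\log k)$ so that
\[
p:=qe^{-2s/q^2}+2^{-s}\le\frac1{8N},
\]
and put $t_1=Ns$. Divide the $t$ positions into $N$ blocks of lengths in $[s,2s]$, one for each vertex.

For a block $b$, classify its possible values by weight modulo $q$, and let $M_b$ be the size of the smallest class. Select $M_b$ values from every class and call them \emph{movable}. Identify the movable values with $\Zbb_{M_b}\times\Zbb_q$, where the second coordinate is the weight modulo $q$. By \eqref{eq:equi}, a uniform value fails to be movable with probability at most $qe^{-2s/q^2}$.

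\paragraph*{The Map.}
Given $w\in\bin^t$, define the random string $\Lambda(w)$ as follows.
\begin{enumerate}
\item For each block $b$, draw a \emph{shift} by reducing a uniform $3s$-bit integer modulo $M_b$. If $w_b$ is movable, add the shift to its first coordinate.
\item For each edge $(b,b')$, draw a uniform \emph{flow} in $\Zbb_q$. If $w_b$ and $w_{b'}$ are both movable, add the flow to the second coordinate of $w_b$ and subtract it from that of $w_{b'}$.
\end{enumerate}
For fixed shifts and flows, $\Lambda$ is a permutation of $\bin^t$ that preserves the weight modulo $q$. Hence it preserves the distribution $\Rcal^t_{q,r}$.

Our sampler applies $\Lambda$ to the seed of residue $r$. An output block depends on at most $\Delta+1$ blocks of the seed, one shift, and at most $\Delta$ flows. The locality is therefore $O_q(s)=O_q(\log k)$.

\paragraph*{The Trace.}
Each value of the shift of $b$ has probability at least $1/M_b-2^{-3s}\ge(1-2^{-s})/M_b$. For the analysis, we may thus attach to each block an independent flag, raised with probability $2^{-s}$, such that the shift is exactly uniform when the flag is down. Call a block \emph{bad} if its flag is raised or its value is not movable. For uniform $w$, the blocks are bad independently, each with probability at most $p$.

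Let $B$ be the set of bad blocks, and suppose $|B|\le k$. Delete $B$ from the graph. A union of components has at most $\Delta k$ outgoing edges, so it has either at most $\Delta k$ or more than $N/2$ vertices. If all components were small, some union of them would have size in $(\Delta k,2\Delta k]$, which is impossible. So one component contains all but at most $(\Delta+1)k$ of the $N$ vertices. Let $B^+\supseteq B$ be its complement.

The \emph{trace} consists of $B$ together with the values and flags of the blocks in $B^+$. It is undefined if $|B|>k$.

\begin{claim}\label{clm:trace}
Fix $w$ and the flags, and suppose that the trace is defined. Then the law of $\Lambda(w)$ depends only on the trace and on $|w|\bmod q$.
\end{claim}
\begin{proof}
All blocks outside $B^+$ are movable. So the output on $B^+$ is determined by the trace, the shifts on $B^+$, and the flows on edges meeting $B^+$. The law of these shifts and flows depends only on the trace. Condition on them.

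Outside $B^+$ the shifts are uniform, so the first coordinates become uniform and independent. These blocks form a connected graph, and uniform flows on a spanning tree add a uniform zero-sum vector to their second coordinates. The output outside $B^+$ is therefore uniform over the movable values that make the total weight $|w|$ modulo $q$.
\end{proof}

Let $\nu(\lambda)$, $\nu_{\rm res}(\lambda)$ and $\nu_{\rm seed}(\lambda)$ be the probabilities of the trace $\lambda$ when $w$ is drawn from $\Ucal^t$, from $\Rcal^t_{q,r}$, and from the seed, respectively.

\begin{claim}\label{clm:fool}
We have $\sum_\lambda|\nu_{\rm seed}(\lambda)-\nu(\lambda)|\le3\cdot8^{-k}$.
\end{claim}
\begin{proof}
Fix a trace $\lambda$ with bad set $B$. Let $E_\lambda$ be the event that the values and flags on $B^+$ agree with $\lambda$, and let $X$ count the bad blocks outside $B^+$. The trace equals $\lambda$ exactly when $E_\lambda$ holds and $X=0$. The Bonferroni inequality states that
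\[
\Bigl|\mathbf 1_{X=0}-\sum_{j<k}(-1)^j\tbinom Xj\Bigr|\le\tbinom Xk .
\]
For $j\le k$, the variable $\mathbf 1_{E_\lambda}\binom Xj$ is a sum of functions of at most $(\Delta+2)k$ blocks and their flags. These blocks contain at most $2s(\Delta+2)k\le K$ bits. So this variable has the same mean for the seed as for $\Ucal^t$. It follows that
\[
|\nu_{\rm seed}(\lambda)-\nu(\lambda)|\le2\Pr[E_\lambda]\,(Np)^k\le2\cdot8^{-k}\Pr[E_\lambda].
\]
For a fixed $B$ the events $E_\lambda$ are disjoint, and each makes all of $B$ bad. Hence $\sum_\lambda\Pr[E_\lambda]\le\sum_Bp^{|B|}\le e^{Np}\le3/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
We have $\sum_\lambda\nu(\lambda)\ge1-(Np)^{k}\ge1-8^{-k}$. Condition a uniform $w$ on having trace $\lambda$. The blocks outside $B^+$ are then independent and uniform over their movable values, so $|w|\bmod q$ is exactly uniform. By \eqref{eq:equi} and $t\ge k^2$,
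\[
\nu_{\rm res}(\lambda)=\frac{\nu(\lambda)}{q\Pr[\,|\Ucal^t|\equiv r\bmod q\,]}\ge(1-8^{-k})\,\nu(\lambda).
\]
With Claim~\ref{clm:fool} this gives $\ov(\nu_{\rm seed},\nu_{\rm res})\ge1-5\cdot8^{-k}$. Both the seed and $\Rcal^t_{q,r}$ always have residue $r$. By Claim~\ref{clm:trace}, their images under $\Lambda$ are at distance at most $5\cdot8^{-k}\le4^{-k}$. The second image is $\Rcal^t_{q,r}$ itself.
\end{proof}

\subsection{Telescoping}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
We may assume $n\le2^k$. Divide the $n$ positions into $h\le n$ segments with lengths in $[t_1,2t_1]$. Let $z_0=0$ and $z_h=r$, and draw $z_1,\dots,z_{h-1}$ uniformly from $\Zbb_q$. Sample the $j$th segment by Proposition~\ref{prop:block}, with fresh randomness and residue $z_j-z_{j-1}$. There are only $q$ possible residues, so the locality remains $O_q(\log k)$.

Our vector of residues is uniform among the vectors with sum $r$. Under $\Rcal^n_{q,r}$, equation \eqref{eq:equi} shows that each such vector has probability proportional to a product of $h$ factors $1\pm8^{-k}$. The two laws are therefore $O(h8^{-k})$-close. Given the residues, the segments of $\Rcal^n_{q,r}$ are independent and uniform over their residue classes. The total error is at most $O(h8^{-k})+h4^{-k}\le n2^{-k}$.
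\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Suppose first that $q\ge4$ is a power of two. Theorem~\ref{thm:sampler} gives the upper bound. By \eqref{eq:equi}, $\Rcal^n_{q,0}$ is $(\frac12-o(1))$-far from every special distribution. So at depth at most $\frac17\log\log n$, Theorem~\ref{thm:six} forces error at least $1/(2\kappa)-o(1)>1/4$.

Now suppose that $q$ has an odd prime factor $q'$, and let $d\le c\log n$. Apply \eqref{eq:equi} with moduli $4^d$ and $q'4^d$. Each $\Rcal^n_{4^d,r}$ gives probability $1/q'+o(1)$ to weights divisible by $q'$. Every mixture of them is thus $(\frac23-o(1))$-far from $\Rcal^n_{q,0}$, and Theorem~\ref{thm:llt}(a) forces error at least $\frac23-o(1)$.

For the matching upper bound, telescope as above over segments of length $\Theta_q(\log n)$, long enough that the error in \eqref{eq:equi} is at most $n^{-3}$. Each $z_j$, and each segment given its residue, can be sampled with error $n^{-3}$ from $O_q(\log n)$ bits of its own. The total error is $O_q(n^{-2})\le1/n$.
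\end{proof}

\end{document}
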